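\documentclass[11pt]{article}

\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HD}{\mathsf{HD}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\S}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Route from a $(p,2)$-Theorem to a Tight $(p,q)$-Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets has the $(p,q)$-property if every $p$ of its members include $q$ with a common point. The Hadwiger-Debrunner number $\HD(p,q)$ of a class of sets is the least number of points that suffices to pierce every such family in the class. Keller and Smorodinsky proved that for classes with Helly number~2, a bound $\HD(p,2)\le pf(p)$ implies $\HD(p,q)=p-q+1$ for all $q\ge 200f(2p/q)$, provided that $f$ grows at least logarithmically and at most like $p^5$. Their proof combines two inductions, a theorem of Dol'nikov, and analytic estimates on $f$.

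In this paper we give a direct proof that takes less than a page. We repeatedly remove a largest pairwise disjoint subfamily, and finish by either a greedy coloring or the sum of two inequalities. The proof works for every non-decreasing $f$, which answers a question of Keller and Smorodinsky, and it replaces $200$ by $6$. In particular, for axis-parallel rectangles the value $p-q+1$ is attained already for $q\ge c(\log\log p)^2$.
\end{abstract}

\section{Introduction}

\subsection{Piercing numbers and (p,q)-theorems}

Throughout the paper, sets are non-empty, and a family may be infinite and may contain repeated sets. For integers $p\ge q\ge2$, a family $\F$ has the \emph{$(p,q)$-property} if $|\F|\ge p$ and every $p$ members of $\F$ include $q$ with a common point. The \emph{piercing number} $\tau(\F)$ is the least size of a set of points that meets all members of $\F$. A \emph{packing} is a subfamily whose members are pairwise disjoint, and the \emph{packing number} $\nu(\F)$ is the largest size of a packing in $\F$.

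For a class $\C$ of sets, let $\HD_{\C}(p,q)$ be the supremum of $\tau(\F)$ over all families $\F$ of sets from $\C$ that have the $(p,q)$-property. Thus, $\HD_{\C}(2,2)=1$ means that every pairwise intersecting family in $\C$ has a common point; we then say that $\C$ has \emph{Helly number~2}. The standard example is the class of axis-parallel boxes in $\RR^d$.

For compact convex sets in $\RR^d$ and $q\ge d+1$, Hadwiger and Debrunner~\cite{HD57} showed in 1957 that $\HD(p,q)=p-q+1$ if $q>\frac{d-1}{d}p+1$, and Alon and Kleitman~\cite{AK92} showed in 1992 that $\HD(p,q)$ is always finite. Very recently, Keller~\cite{K26} widened the range in which the value is $p-q+1$; in the plane, it now includes $q\ge p^{1/3+\epsilon}$ for large $p$.

\begin{remark}\label{Rem:Lower}
Suppose $\C$ contains $p-q+1$ pairwise disjoint sets. Taking one of them $q$ times and each of the others once shows that $\HD_{\C}(p,q)\ge p-q+1$. As in~\cite{KS20}, an assertion $\HD_{\C}(p,q)=p-q+1$ refers to classes in which this example is available. (Some such convention is needed, as all sets in $\C$ might share a point.) The content of the assertion is the upper bound, which we prove without this assumption.
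\end{remark}

\subsection{Tight (p,q)-theorems for classes with Helly number 2}

For axis-parallel rectangles, Wegner~\cite{Weg65} and Dol'nikov~\cite{Dol72} obtained the value $p-q+1$ in the range $p<\binom{q+1}{2}$, starting from a quadratic bound on $\HD(p,2)$. Half a century later, Keller and Smorodinsky found a general theorem of this kind.\footnote{Numbered references to~\cite{KS20} follow its arXiv version of December 2017.}

\begin{theorem}[{\cite[Theorem~1.4]{KS20}}]\label{Thm:KS}
Let $\C$ be a class with $\HD_{\C}(2,2)=1$ and $\HD_{\C}(n,2)\le nf(n)$ for all integers $n\ge2$. Here $f:[2,\infty)\to[1,\infty)$ is differentiable, with $f'(x)\ge\frac{\log_2e}{x}$ and $\frac{f'(x)}{f(x)}\le\frac5x$ for all $x\ge2$. Put $T_{100}(p)=\min\{q: q\ge200f(2p/q)\}$. Then $\HD_{\C}(p,q)=p-q+1$ for all $p\ge q\ge2$ with $q\ge T_{100}(p)$.
\end{theorem}

Their method gives the value $p-q+1$ for rectangles when $q\ge7\log_2p$, and for boxes in $\RR^d$ when $q>c\log^{d-1}p$. They noted that the exponent $5$ can be increased at a cost in the constant, and asked whether the theorem extends to functions $f$ of sub-logarithmic or super-polynomial growth~\cite[Appendix~C]{KS20}. We know of no proof of Theorem~\ref{Thm:KS} other than theirs.

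\subsection{Our results}

We derive Theorem~\ref{Thm:KS} from the following statement about a single family of arbitrary sets.

\begin{theorem}\label{Thm:Main}
Let $p\ge q\ge4$, and let $\F$ have the $(p,q)$-property. Assume that:
\begin{enumerate}
\item[(i)] every pairwise intersecting subfamily of $\F$ has a common point;
\item[(ii)] $\tau(\G)<\frac q4\,\nu(\G)$ for every $\G\subseteq\F$ with $2\le\nu(\G)\le\frac{2p}{q}-1$.
\end{enumerate}
Then $\tau(\F)\le p-q+1$.
\end{theorem}

The next corollary contains Theorem~\ref{Thm:KS} and shows that neither growth condition is needed.

\begin{corollary}\label{Cor:f}
Let $\C$ be a class with $\HD_{\C}(2,2)=1$ and $\HD_{\C}(n,2)\le nf(n)$ for all integers $n\ge2$, where $f:[2,\infty)\to[1,\infty)$ is non-decreasing. Then $\HD_{\C}(p,q)=p-q+1$ whenever $p\ge q>6f(2p/q)$.
\end{corollary}

Together with known $(p,2)$-theorems, Theorem~\ref{Thm:Main} also improves the results for boxes. Write $L(x)=\log_2\log_2(x+2)$.

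\begin{corollary}\label{Cor:Boxes}
Let $p\ge q\ge2$ and $d\ge2$. A finite family $\F$ of axis-parallel boxes in $\RR^d$ with the $(p,q)$-property can be pierced by $p-q+1$ points in each of the following cases:
\begin{enumerate}
\item $q\ge4(\log_2p)^{d-1}$.
\item $d=2$ and $q\ge cL(p)^2$, where $c$ is an absolute constant.
\item Of any two intersecting members of $\F$, one contains a corner of the other, and $q\ge c_dL(p)$, where $c_d$ depends only on $d$.
\end{enumerate}
\end{corollary}

Part~3 is the application that Keller and Smorodinsky pointed out when posing their question.

\subsection{Organization of the paper}

Section~\ref{sec:proof} contains the proofs of Theorem~\ref{Thm:Main}, Corollary~\ref{Cor:f} and Theorem~\ref{Thm:KS}; they rely on no outside result. Corollary~\ref{Cor:Boxes} is deduced in Section~\ref{sec:boxes}, and Section~\ref{sec:discussion} discusses what remains open.

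\section{A direct proof of the tight (p,q)-theorem}\label{sec:proof}

\subsection{The earlier methods}

Wegner and Dol'nikov remove a largest packing, of size $\lambda$, and pass from $(p,q)$ to $(p-\lambda,q-1)$ at a cost of $\lambda-1$ points. Keller and Smorodinsky use this step in an induction on $q$, as long as $\lambda\ge p/100$. When $\lambda$ is smaller, they first prove an approximate $(p,q)$-theorem by a second induction, based on a dichotomy of Keller, Smorodinsky and Tardos~\cite{KST18}. They then remove the error term by applying the dichotomy again and piercing sets in pairs. The growth conditions on $f$ keep the successive parameters within range, and the induction basis uses a further theorem of Dol'nikov.

\subsection{Outline of our method}

We remove largest packings one after another, and consider the whole sequence at once. If the $q$-th packing is a single set, a greedy coloring finishes the proof. Otherwise, we cut the sequence in the middle. The sets before the cut are pierced in pairs, and all other sets are pierced by one application of~(ii). The two bounds add up to the number of sets in the first half of the sequence, which is small enough.

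Two ingredients come from the earlier work. The removal of largest packings is due to Wegner and Dol'nikov, and Case~1 below is their recursion, recast as a standard greedy coloring. The pairing bound~\eqref{Eq:Head}, and the idea of using it to offset the cost of the remaining sets, are due to Keller and Smorodinsky~\cite[Lemma~2.5]{KS20}. The new step is the cut in the middle, which makes the inductions, the dichotomy and the approximate theorem unnecessary.

\subsection{Proof of Theorem~\ref{Thm:Main}}

\begin{proof}
By the $(p,q)$-property, every packing in $\F$ has fewer than $p$ members. For $i=1,\ldots,q$, let $\K_i$ be a largest packing in $\F\setminus(\K_1\cup\cdots\cup\K_{i-1})$, and put $a_i=|\K_i|$. A point lies in at most one member of each $\K_i$, so no $q$ members of $\K_1\cup\cdots\cup\K_{q-1}$ have a common point. Hence,
\begin{equation}\label{Eq:Budget}
a_1+\cdots+a_{q-1}\le p-1.
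\end{equation}
Since $|\F|\ge p$, these $q-1$ packings do not exhaust $\F$, and so $a_1\ge\cdots\ge a_q\ge1$.

\medskip\noindent\textbf{Case 1: $a_q=1$.} The sets outside $\K_1\cup\cdots\cup\K_{q-1}$ are then pairwise intersecting. A set that lies in none of $\K_1,\ldots,\K_{i-1}$ meets some member of $\K_i$: either it belongs to $\K_i$, or this follows from the maximality of $\K_i$. So it is disjoint from at most $a_i-1$ members of $\K_i$.

Go over the sets of $\K_1,\ldots,\K_{q-1}$ in this order, and then over the remaining sets. By the above and~\eqref{Eq:Budget}, each set is disjoint from at most
\[
\sum_{i=1}^{q-1}(a_i-1)\le p-q
\]
earlier sets. We can therefore color $\F$ greedily with $p-q+1$ colors so that disjoint sets get different colors. (The remaining sets impose no constraints on each other, so there may be infinitely many of them.) By~(i), one point pierces each color class.

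\medskip\noindent\textbf{Case 2: $a_q\ge2$.} Put $h=\lceil q/2\rceil$ and $s=a_1+\cdots+a_h$. Each of $a_{h+1},\ldots,a_{q-1}$ is at least $2$, so~\eqref{Eq:Budget} gives
\begin{equation}\label{Eq:Half}
s\le p-1-2(q-1-h)\le p-q+2.
\end{equation}
Thus, it suffices to show that $\tau(\F)<s$. Split $\F$ into $\S=\K_1\cup\cdots\cup\K_{h-1}$ and $\R=\F\setminus\S$, so that $|\S|=s-a_h$ and $\nu(\R)=a_h$.

Remove intersecting pairs from $\S$ as long as possible, and pierce each pair by one point. The sets left over form a packing, so there are at most $a_1$ of them. Piercing them separately, we get
\begin{equation}\label{Eq:Head}
\tau(\S)\le\frac{|\S|+a_1}{2}=\frac{s+a_1-a_h}{2}.
\end{equation}

By~\eqref{Eq:Half} and $q\ge4$, we have $\frac q2a_h\le ha_h\le s\le p-\frac q2$. Hence $2\le a_h\le\frac{2p}{q}-1$, and~(ii) applies to $\R$. As $(h-1)a_h\le a_2+\cdots+a_h=s-a_1$, it yields
\begin{equation}\label{Eq:Tail}
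\tau(\R)<\frac{qa_h}{4}\le\frac{ha_h}{2}\le\frac{s-a_1+a_h}{2}.
\end{equation}
Adding~\eqref{Eq:Head} and~\eqref{Eq:Tail} gives $\tau(\F)<s$, as required.
\end{proof}

\subsection{Proofs of Corollary~\ref{Cor:f} and Theorem~\ref{Thm:KS}}

\begin{proof}[Proof of Corollary~\ref{Cor:f}]
Let $\F$ be a family in $\C$ with the $(p,q)$-property. Condition~(i) holds by assumption, and $q>6$ since $f\ge1$. To check~(ii), let $\G\subseteq\F$ have packing number $w$, where $2\le w\le\frac{2p}{q}-1$. Either $|\G|=w$, or $\G$ has the $(w+1,2)$-property. In both cases,
\[
\tau(\G)\le(w+1)f(w+1)\le\frac{3w}{2}\,f(2p/q)<\frac{qw}{4}.
\]
Theorem~\ref{Thm:Main} gives $\HD_{\C}(p,q)\le p-q+1$, and the reverse inequality is Remark~\ref{Rem:Lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:KS}]
Since $f'>0$, the function $f$ is increasing. With $T=T_{100}(p)\le q\le p$, we have $q\ge T\ge200f(2p/T)\ge200f(2p/q)>6f(2p/q)$, so Corollary~\ref{Cor:f} applies.
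\end{proof}

\section{Axis-parallel rectangles and boxes}\label{sec:boxes}

We use three known bounds. Let $\G$ be a finite family of axis-parallel boxes in $\RR^d$ with $\nu(\G)=w\ge2$.
\begin{enumerate}
\item K\'arolyi~\cite{Kar91} (see also~\cite{CSZ18}) proved that $\tau(\G)\le w(1+\log_2w)^{d-1}$.
\item For $d=2$, Correa, Feuilloley, P\'erez-Lantero and Soto~\cite{CFPS15} proved that $\tau(\G)\le AwL(w)^2$, for an absolute constant $A\ge1$.
\item Under the corner condition of Corollary~\ref{Cor:Boxes}(3), Chudnovsky, Spirkl and Zerbib~\cite{CSZ18} proved that $\tau(\G)\le A_dwL(w)$, where $A_d\ge1$ depends only on $d$.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{Cor:Boxes}]
Take $c=5A$ and $c_d=5A_d$. Then $q\ge4$ in all three cases, and~(i) holds for boxes. A subfamily $\G$ as in~(ii) has $2\le w=\nu(\G)<p/2$, whence $1+\log_2w<\log_2p$ and $L(w)\le L(p)$. In each case, the corresponding bound above gives $\tau(\G)<qw/4$, and Theorem~\ref{Thm:Main} applies.
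\end{proof}

\begin{remark}
A recent preprint of Rao, Eom and Kim~\cite[Theorem~1.1]{REK26} shows that $\tau(\G)=O_d\bigl(w(\log w)^{d-2}\log\log w\,\log\log\log w\bigr)$ as $w\to\infty$. With this input, the same deduction gives the bound $p-q+1$ for large $p$ and all $q\ge c_d'(\log p)^{d-2}\log\log p\,\log\log\log p$.
\end{remark}

\section{Discussion and open problems}\label{sec:discussion}

By Corollary~\ref{Cor:f}, a linear $(p,2)$-theorem for a class with Helly number~2 gives the value $p-q+1$ for all $q$ above a constant that does not depend on $p$. Whether axis-parallel rectangles admit a linear $(p,2)$-theorem is still open (see~\cite{REK26}).

Keller and Smorodinsky also asked about classes with $\HD(2,2)=t>1$. Our argument gives a partial answer: if~(i) is weakened to the assumption that every pairwise intersecting subfamily can be pierced by $t$ points, then $\tau(\F)\le p-q+1+t$. Indeed, Case~2 does not use~(i). In Case~1, the union $\K_1\cup\cdots\cup\K_{q-1}$ lies in a subfamily of exactly $p$ sets by~\eqref{Eq:Budget}. Some $q$ of these share a point, so $p-q+1$ points pierce the union, and $t$ more points pierce the remaining sets. It would be interesting to know for which classes the additive term $t$ can be removed.

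\end{document}
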